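\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence criteria for Krein and Sakhnovich systems]
{Necessary and sufficient conditions for the convergence of continuous
analogs of orthogonal polynomials on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teplyaev showed that the adjoint polynomials of a Krein or Sakhnovich
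system converge in the upper half-plane if the coefficient is in $L^2$,
and that the Szeg\H o condition alone does not imply convergence. We find
necessary and sufficient conditions for convergence, for arbitrary
continuous coefficients and matrices of any size. The first step is to
describe the coefficients for which the Szeg\H o condition holds. This
extends a theorem of Bessonov and Denisov to matrix systems, with constants
independent of the dimension. For uniformly locally square integrable
coefficients the criterion reduces to one linear and one quadratic
condition. We also obtain sharp Dini conditions on the entropy of the
spectral measure, and describe the possible sets of limiting unitary
factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

For orthogonal polynomials on the unit circle three properties are
equivalent: the density of the measure has an integrable logarithm, the
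recursion coefficients are square summable, and the adjoint polynomials
converge inside the disk (see \cite{Si}). This paper determines what
replaces this equivalence in the continuous setting.

M.~G.~Krein \cite{K} defined continuous analogs $p(r,\lambda)$ and
$p^*(r,\lambda)$ of the orthogonal and the adjoint polynomials by a system
of differential equations with a coefficient $a(r)$. L.~A.~Sakhnovich
\cite{S} studied their $m\times m$ matrix versions $P_1(r,\lambda)$ and
$P_2(r,\lambda)$ (see Section~\ref{sS}). Both authors asserted that the
Szeg\H o condition
\begin{equation}\label{eSz}
\int_\R\frac{\log\det\tau'(x)}{1+x^2}\,dx>-\infty
\end{equation}
on the spectral measure $\tau$ implies the existence of the limit
\begin{equation}\label{eLim}
\Pi(\lambda)=\lim_{r\to\infty}P_2(r,\lambda),\qquad
\lambda\in\Cp=\{\Im\lambda>0\}.
\end{equation}
A.~Teplyaev \cite{T} proved that this limit exists for square integrable
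coefficients, and found two ways in which it can fail under \eqref{eSz}:
either the modulus or the argument of $p^*$ may diverge. The latter happens
for a coefficient that lies in every $L^p$, $p>2$.

The later work known to us concerns the case $m=1$. The two conjectures of
\cite{T} on real coefficients were proved by S.~A.~Denisov \cite{D2} and
P.~Gubkin \cite{G}. Denisov \cite{D1,D2} described the coefficients
satisfying \eqref{eSz} within the Stummel class, that is, under the
assumption $\sup_r\int_r^{r+1}|a|^2<\infty$. R.~V.~Bessonov and Denisov
\cite{BD1,BD2} then described them in general, and even did so for all
$2\times2$ canonical systems. Bessonov \cite{B} dealt with the divergence of
\eqref{eLim} by regularizing $p^*$ with the help of Weyl functions.
H.~Koch and D.~Tataru \cite{KT} constructed Jost solutions in $\Cp$ for a
class of potentials containing $H^s$, $s>-1/2$, which gives a sufficient
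condition for \eqref{eLim} weaker than $a\in L^2$. We know of no earlier
necessary and sufficient condition for \eqref{eLim}, even for $m=1$, and of
no description of the coefficients satisfying \eqref{eSz} for $m>1$.
Convergence for real $\lambda$ is a different problem (see \cite{D3}), which
we do not consider.

In Section~\ref{sBD} we describe all Sakhnovich systems that satisfy
\eqref{eSz} (Theorem~\ref{t1}). The condition involves only the transfer
matrices at $\lambda=0$ over intervals of length at most one.

Section~\ref{sC} contains the main result, Theorem~\ref{t2}. From the same
local data we form a product $W(r)$, independent of $\lambda$, and prove that
$W(r)^{-1}P_2(r,\lambda)$ has an invertible limit whenever \eqref{eSz} holds.
This gives a criterion for \eqref{eLim} with no assumption on the
coefficients beyond continuity. In the Stummel class, which contains $L^p$
for $2\le p\le\infty$, the criterion becomes explicit. For instance, in this
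class $p^*(r,\lambda)$ converges if and only if both improper integrals
$$
\int_0^\infty\Big|\int_0^re^{s-r}a(s)\,ds\Big|^2dr,\qquad
\int_0^\infty a(r)\int_0^re^{s-r}\,\overline{a(s)}\,ds\,dr
$$
converge. We also show that \eqref{eLim} exists if the entropy $\K(y)$ of
$\tau$ at the point $iy$ satisfies $\int_1^\infty\sqrt{\K(y)}\,dy/y<\infty$.
For comparison, a square integrable coefficient gives $\K(y)=O(1/y)$.

In Section~\ref{sN} we show that every compact connected set of unitary
matrices occurs as the set of limiting factors of $P_2$, for a coefficient
lying below any given monotone function that is not in $L^2$
(Theorem~\ref{t3}). We also prove that the entropy conditions and the
exponent in the Stummel condition are sharp (Theorem~\ref{t4}).

\section{Sakhnovich theorem.}\label{sS}

We write $|M|$ for the operator norm of a matrix and
$\|M\|=\sqrt{\Tr M^*M}$. The $m\times m$ blocks of a $2m\times m$ matrix $Y$
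are $Y_1,Y_2$, and those of a $2m\times2m$ matrix $M$ are $M_{jk}$. Constants
$C$ may change from line to line.

The Sakhnovich system on the half-line $r\ge0$ is
\begin{equation}\label{eS}
Y'=(i\lambda\mathcal D+\mathcal A(r))Y,\qquad
\mathcal D=\begin{pmatrix}D&0\\0&0\end{pmatrix},\quad
\mathcal A=\begin{pmatrix}A_1&A_2^*\\A_2&0\end{pmatrix}.
\end{equation}
Here $A_1=-A_1^*$ and $A_2$ are continuous, and $D$ is a constant diagonal
matrix with $0<d_-I\le D\le d_+I$. The functions $P_1,P_2$ are the blocks of
the solution $P$ with $P_1(0,\lambda)=P_2(0,\lambda)=I$. The Krein system is
the case $m=1$, $D=1$, $A_1=0$, $A_2=-a$, and then $P_1=p$, $P_2=p^*$.

Let $J=\diag(-I,I)$, and let $T(t,s;\lambda)$ be the transfer matrix of
\eqref{eS} from $s$ to $t$. Every solution satisfies the Lagrange identity
\begin{equation}\label{eL}
(Y^*JY)'=2\Im\lambda\;Y_1^*DY_1 .
\end{equation}
In particular, $P_2(r,\lambda)^{-1}$ exists and is bounded in $r$ for each
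$\lambda\in\Cp$. In the same way
$\partial_s(TJT^*)=-2\Im\lambda\;T\mathcal DT^*$, so that
\begin{equation}\label{eT}
TJT^*\ge J\qquad(t\ge s,\ \Im\lambda\ge0),
\end{equation}
with equality for real $\lambda$. In this range we also have
$|T|\le\exp\int_s^t|A_2|$.

We recall the construction of the Weyl function. Let $T=T(R,0;\lambda)$,
$\lambda\in\Cp$. By \eqref{eT}, the function $f_R=-T_{22}^{-1}T_{21}$ is
analytic and
\begin{equation}\label{efR}
I-f_Rf_R^*\ge(T_{22}^*T_{22})^{-1}.
\end{equation}
The solution with $Z(0)=\binom I{f_R}$ has $Z_2(R)=0$, and so $Z^*JZ\le0$ on
$[0,R]$. If $f$ is a limit point of $f_R$ as $R\to\infty$, then the solution
with $Z(0)=\binom If$ has $Z^*JZ\le0$ for all $r$. By \eqref{eL} it is square
integrable, and $|f|<1$. A vector solution starting at $\binom0v$, $v\ne0$, is
not square integrable, again by \eqref{eL}. Hence $f_R\to f$ locally uniformly,
and a solution is square integrable exactly when $Z_2(0)=fZ_1(0)$. The
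spectral measure $\tau$ is the Herglotz measure of $(I-f)^{-1}(I+f)$:
\begin{equation}\label{etau}
\int_\R\frac{2\Im\lambda}{|x-\lambda|^2}\,d\tau(x)
=(I-f)^{-1}(I-ff^*)(I-f^*)^{-1},\qquad f=f(\lambda)
\end{equation}
(see \cite{S}, and \cite{D2} for $m=1$). We denote the density of its
absolutely continuous part by $\tau'$.

We shall use the theorem of Krein and Sakhnovich in the corrected form of
\cite{T}.

\begin{theorem*}
The following conditions are equivalent.
\begin{itemize}
\item[(I)] The Szeg\H o condition \eqref{eSz} holds.
\item[(II)] $\int_0^\infty\|P_1(r,\lambda)\|^2dr<\infty$ for some
$\lambda\in\Cp$.
\item[(III)] $\liminf_{r\to\infty}\|P_2(r,\lambda)\|<\infty$ for some
$\lambda\in\Cp$.
\item[(IV)] The integral in \textup{(II)} converges locally uniformly in $\Cp$.
\item[(V)] $P_2(r_n,\cdot)$ converges locally uniformly in $\Cp$ for some
$r_n\to\infty$.
\end{itemize}
\end{theorem*}

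\section{Bessonov--Denisov theorem and its matrix version.}\label{sBD}

Put $\pi_y(x)=y/(\pi(x^2+y^2))$. Following \cite{BD1,BD2}, define the entropy
$$
\K(y)=\log\det\int_\R\pi_y\,d\tau-\int_\R\pi_y\log\det\tau'\,dx,\qquad y>0.
$$
It is nonnegative by Jensen's inequality, and for each $y$ it is finite if and
only if \eqref{eSz} holds. The scalar result is as follows \cite{BD2}. We
quote it for comparison and do not use it.

\begin{theorem*}
For a $2\times2$ canonical system with a real Hamiltonian $\mathcal H\ge0$,
$\det\mathcal H=1$, the entropy $\K$ of the Weyl function at the point $i$
satisfies
$$
c_1\K\le\sum_{n\ge0}\Big(\det\int_n^{n+2}\mathcal H(t)\,dt-4\Big)
\le c_2\K e^{c_2\K}
$$
with absolute positive constants.
\end{theorem*}

For the system \eqref{eS} let $N(t,s)=T(t,s;0)$ and
$$
\beta(t,s)=\|N_{21}(t,s)\|,\qquad
\E(h)=\frac1{h^2}\int_0^\infty\!\!\int_s^{s+h}\beta(t,s)^2\,dt\,ds .
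$$
The matrix $N(t,s)$ depends only on the coefficients between $s$ and $t$. For
a Krein system with real $a$ we have $\beta(t,s)=|\sinh\int_s^ta|$ and
$N_{22}(t,s)=\cosh\int_s^ta$.

\begin{theorem}\label{t1}
Conditions \textup{(I--V)} hold if and only if $\E(1)<\infty$. Moreover, for
all $y>0$,
\begin{equation}\label{eMain}
C^{-1}\K(y)\le\E(1/y)\le C\K(y)e^{C\K(y)},
\end{equation}
where $C$ depends only on $d_-$ and $d_+$, and in particular not on $m$.
\end{theorem}

The proof uses two lemmas. By \eqref{eL} the matrices $N(t,s)$ are
$J$-unitary, that is, $N^*JN=J$. A $J$-unitary matrix $M$ satisfies
$M^{-1}=JM^*J$ and
\begin{equation}\label{eJ}
\begin{aligned}
M_{11}^*M_{11}&=I+M_{21}^*M_{21},&\quad M_{11}M_{11}^*&=I+M_{12}M_{12}^*,\\
M_{22}^*M_{22}&=I+M_{12}^*M_{12},&\quad M_{22}M_{22}^*&=I+M_{21}M_{21}^*.
\end{aligned}
\end{equation}
Thus $\|M_{12}\|=\|M_{21}\|$ and $\beta(t,s)=\beta(s,t)$. Call a $2m\times m$
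matrix $X$ \emph{positive} if $X^*JX>0$, and a \emph{frame} if $X^*JX=I$.
The frames are exactly the matrices $Me$, where $e=\binom0I$ and $M$ is
$J$-unitary.

\begin{lemma}\label{lF}
The formula $\sinh^2\delta(X,Y)=\|X^*JY\|^2-m$ defines a pseudometric $\delta$
on frames. It is invariant under $J$-unitary matrices, and
$\sinh\delta(e,X)=\|X_1\|$. For any positive $X$ and $Y$,
\begin{equation}\label{eCS}
|\det X^*JY|^2\ge\det X^*JX\cdot\det Y^*JY .
\end{equation}
\end{lemma}

\begin{proof}
If $X=M'e$, $Y=M''e$ and $M=(M')^{-1}M''$, then $X^*JY=M_{22}$. So \eqref{eJ}
gives $\sinh\delta(X,Y)=\|M_{12}\|$ and $|\det X^*JY|\ge1$, and \eqref{eCS}
follows by normalization. For $J$-unitary $M,\tilde M$ with
$\|M_{12}\|=\sinh b$ and $\|\tilde M_{12}\|=\sinh c$ we have
$$
\|(M\tilde M)_{12}\|\le|M_{11}|\,\|\tilde M_{12}\|+\|M_{12}\|\,|\tilde M_{22}|
\le\sinh(b+c).
$$
This is the triangle inequality.
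\end{proof}

We abbreviate $\delta(t,s)=\delta(N(0,t)e,N(0,s)e)=\arsinh\beta(t,s)$.

Let $Y$ solve \eqref{eS} at $\lambda=iy$, with $Y(0)$ positive. Then $G=Y^*JY$
is nondecreasing and $\hat Y=YG^{-1/2}$ is a frame. With $\rho=\|\hat Y_1\|$,
identity \eqref{eL} gives
\begin{equation}\label{eG}
2yd_-\rho^2\le(\log\det G)'\le2yd_+\rho^2 .
\end{equation}
Put $\Lambda(Y)=\int_0^\infty(\log\det G)'\,dr$. The next lemma takes the place
of the additivity of the entropy used in \cite{BD1,B,BD2}.

\begin{lemma}\label{lK}
$\K(y)=\inf\Lambda(Y)$, where the infimum is over all such solutions.
\end{lemma}

\begin{proof}
Let $u=-\log\det(I-ff^*)$. The eigenvalues of $I-f$ lie in the right
half-plane, so $\det(I-f)$ has bounded argument and is outer. Therefore
\eqref{etau} gives
\begin{equation}\label{eKu}
\K(y)=\int_\R\pi_yu\,dx-u(iy).
\end{equation}

Suppose that $\Lambda(Y)<\infty$. We may assume $G(0)=I$. Then $G$ is bounded,
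so $Y_1\in L^2$ by \eqref{eL}, and $Y_1(R_n)\to0$ for some $R_n\to\infty$.
Hence $\log|\det Y_2(R_n)|^2\to\Lambda(Y)$. The function
$h_R(\lambda)=\log|\det T_{22}(R,0;\lambda)|^2$ is harmonic in $\Cp$, and
$h_R\ge-\log\det(I-f_Rf_R^*)\ge0$ by \eqref{efR}. We have
$Y_2(R)=T_{22}X^*JY(0)$ with $X=\binom{f_R(iy)^*}I$, so \eqref{eCS} yields
$$
h_R(iy)+\log\det(I-f_Rf_R^*)(iy)\le\log|\det Y_2(R)|^2 .
$$
By Harnack's theorem a subsequence of $h_{R_n}$ converges to a harmonic
function $h\ge u\ge0$ with $h(iy)\le u(iy)+\Lambda(Y)$. A nonnegative harmonic
function dominates the Poisson integral of its boundary values. Hence
$\int\pi_yu\,dx\le h(iy)$, and $\K(y)\le\Lambda(Y)$.

Now suppose that $\K(y)<\infty$, and take $Y(0)=\binom{f(iy)^*}I$, so that
$\log\det G(0)=-u(iy)$. Fix $R$, and let $\tilde f,\tilde u$ be the functions
$f,u$ for the system on $[R,\infty)$. The description of the square integrable
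solutions gives $(-\tilde f,\,I)\,T(R,0;\lambda)\binom If=0$, that is,
$$
(-\tilde f,\,I)\,T=E\,(-f,\,I),\qquad E=T_{22}-\tilde fT_{12}.
$$
The function $E$ is bounded and analytic in $\Cp$, and it is invertible there
because the left side has rank $m$. Since $TJT^*=J$ on $\R$, we get
$I-\tilde f\tilde f^*=E(I-ff^*)E^*$, and so $u=\tilde u+\log|\det E|^2$, almost
everywhere on $\R$. The entropy of the system on $[R,\infty)$ is nonnegative,
and $\log|\det E|$ is dominated by its Poisson integral. Thus
$$
\int_\R\pi_yu\,dx\ge\tilde u(iy)+\log|\det E(iy)|^2 .
$$
At $\lambda=iy$ we have $(-\tilde f,\,I)\,Y(R)=EG(0)$, and \eqref{eCS} gives
$$
\log|\det E(iy)|^2-2u(iy)\ge-\tilde u(iy)+\log\det G(R).
$$
The last two inequalities and \eqref{eKu} imply
$\K(y)\ge\log\det G(R)-\log\det G(0)$. It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
It suffices to prove \eqref{eMain}. The function $Y(r/y)$ solves \eqref{eS}
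with $\lambda/y$ and $y^{-1}\mathcal A(r/y)$ in place of $\lambda$ and
$\mathcal A(r)$. So by Lemma~\ref{lK} we may assume $y=1$. For a solution at
$\lambda=i$,
\begin{equation}\label{eD}
\partial_t\big(N(s,t)Y(t)\big)=-N(s,t)\mathcal DY(t).
\end{equation}

\emph{The upper bound.} Let $\Lambda(Y)<\infty$ and $k=\int_0^\infty\rho^2$, so
that $k\le\Lambda(Y)/(2d_-)$. Consider the frames $\zeta(t)=N(0,t)\hat Y(t)$,
which correspond to the slow factor in the factorization of \cite{BD2}. Write
$\hat Y(t)=Me$ with $M$ $J$-unitary. Then $|M_{11}|\le1+\rho(t)$, and by
\eqref{eD}
\begin{align*}
\sinh\delta(\zeta(t),\zeta(t+h))
&=\big\|\big(M^{-1}N(t,t+h)\hat Y(t+h)\big)_1\big\|\\
&=|h|\,\|M_{11}^*D\hat Y_1(t)\|+o(h).
\end{align*}
Hence for $s\le t\le s+1$
$$
\delta(\zeta(s),\zeta(t))\le\ell(s):=d_+\int_s^{s+1}(\rho+\rho^2).
$$
Also $\sinh\delta(N(0,t)e,\zeta(t))=\rho(t)$, and so
$\delta(t,s)\le\arsinh\rho(s)+\arsinh\rho(t)+\ell(s)$. Put $q=1+\rho^2$. The
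addition formula for $\sinh$ gives
$$
\beta(t,s)^2\le12e^{2\ell(s)}
\big(\rho(s)^2q(t)+\rho(t)^2q(s)+\ell(s)^2q(s)q(t)\big).
$$
Since $\ell(s)^2\le2d_+^2(1+k)\int_s^{s+1}\rho^2$, both $\sup\ell^2$ and
$\int_0^\infty\ell^2$ are at most $2d_+^2k(1+k)$. Integrating over
$0<s<t<s+1$ we obtain $\E(1)\le Cke^{Ck}$. Now take the infimum over $Y$.

\emph{The lower bound.} Let $\E(1)<\infty$. Choose $s_0\in[0,1]$ with
$\int_0^1\beta(s,s_0)^2ds\le2\E(1)$, and let $Y(0)=N(0,s_0)e$, so that $G(0)=I$.
With $\phi(x)=6x(1-x)$ define
$$
L(t,s)=\log\big|\det\big(N(s,t)Y(t)\big)_2\big|^2,\qquad
\Phi(t)=\int_t^{t+1}L(t,s)\phi(s-t)\,ds .
$$
Since $N$ is $J$-unitary, $L(t,s)\ge\log\det G(t)$, and so
$\Phi\ge\log\det G$. By \eqref{eJ} we have $L(0,s)\le\beta(s,s_0)^2$, and so
$\Phi(0)\le3\E(1)$.

We estimate $\Phi'$ using the fact that $X^*JX\ge I$ implies $|X_2^{-1}|\le1$.
Write $N=N(s,t)$, $\beta=\beta(s,t)$, $\rho=\rho(t)$. By \eqref{eD},
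\begin{equation}\label{eL1}
|\partial_tL|=2\big|\Re\Tr\big((N\hat Y)_2^{-1}N_{21}D\hat Y_1\big)\big|
\le2d_+\beta\rho .
\end{equation}
Next, for $0\le\xi\le1$ the matrix $X=N\binom{\xi\hat Y_1}{\hat Y_2}$ satisfies
$X^*JX\ge I$. Hence
$$
\big|\partial_\xi\log|\det X_2|^2\big|
=2\big|\Re\Tr(X_2^{-1}N_{21}\hat Y_1)\big|\le2\beta\rho .
$$
Comparing $\xi=1$ with $\xi=0$, and using
$0\le\log|\det N_{22}|^2\le\beta^2$, we get
\begin{equation}\label{eL2}
|L(t,s)-L(t,t)|\le2\beta\rho+\beta^2 .
\end{equation}
Since $\phi(0)=\phi(1)=0$,
$$
\Phi'(t)=\int_t^{t+1}\Big(\partial_tL(t,s)\,\phi(s-t)
-\big(L(t,s)-L(t,t)\big)\phi'(s-t)\Big)ds .
$$
By \eqref{eL1} and \eqref{eL2},
$\Phi'(t)\le d_-\rho(t)^2+C\int_t^{t+1}\beta(s,t)^2ds$. We integrate this and
use \eqref{eG}:
$$
\log\det G(r)\le\Phi(r)\le\tfrac12\log\det G(r)+C\E(1).
$$
Therefore $\K(1)\le\Lambda(Y)\le2C\E(1)$.
\end{proof}

\section{Convergence criteria.}\label{sC}

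For $\theta\in[0,1)$ let $t_n=\theta+n$ and
$$
\eps_n^2=\beta(t_{n+1},t_n)^2+\int_{t_n}^{t_{n+1}}\beta(r,t_n)^2dr .
$$
We call $\theta$ \emph{admissible} if $\sum\eps_n^2<\infty$. For
$t_n\le r\le t_{n+1}$ put
\begin{equation}\label{eW}
W_\theta(r)=N_{22}(r,t_n)\,N_{22}(t_n,t_{n-1})\cdots N_{22}(t_1,t_0).
\end{equation}
Let $\beta_*(r)=\max_{r\le t\le r+1}\beta(t,r)$. Finally, define $m\times m$
matrix functions $F$ and $V$ by
\begin{equation}\label{eFV}
F'=(A_1-D)F+A_2^*,\quad F(0)=0;\qquad V'=A_2FV,\quad V(0)=I .
\end{equation}
Whenever a function of $\lambda$ is said to converge in $\Cp$, the convergence
is uniform on compact subsets.

\begin{theorem}\label{t2}
\begin{enumerate}
\item Conditions \textup{(I--V)} hold if and only if an admissible $\theta$
exists, and then almost every $\theta$ is admissible. For each admissible
$\theta$ the limit
\begin{equation}\label{eAs}
\Pi_\theta(\lambda)=\lim_{r\to\infty}W_\theta(r)^{-1}P_2(r,\lambda)
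\end{equation}
exists in $\Cp$ and is invertible. For any fixed $\lambda\in\Cp$:
\begin{itemize}
\item[(a)] $P_2(r,\lambda)$ converges as $r\to\infty$ if and only if
$\E(1)<\infty$ and $W_\theta(r)$ converges for one, or equivalently for every,
admissible $\theta$;
\item[(b)] $\|P_2(r,\lambda)\|$ has a finite limit if and only if
$\E(1)<\infty$ and $\beta_*(r)\to0$;
\item[(c)] $P_2(r,\lambda)$ is bounded if and only if $\E(1)<\infty$ and
$\beta_*$ is bounded.
\end{itemize}
\item Suppose that
\begin{equation}\label{eSt}
\sup_{r\ge0}\int_r^{r+1}\|A_2(s)\|^2ds<\infty .
\end{equation}
Then \textup{(I--V)} hold if and only if $F\in L^2[0,\infty)$. In this case
$P_1(r,\lambda)\to0$ and $V(r)^{-1}P_2(r,\lambda)$ has an invertible limit in
$\Cp$. Thus the limit \eqref{eLim} exists if and only if $F\in L^2$ and $V(r)$
converges.
\item If $\int_1^\infty\K(y)\,dy/y<\infty$, then there is a function $\Pi$ such
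that $P_2(\theta+n,\cdot)\to\Pi$ in $\Cp$ for almost every $\theta$. If
$\int_1^\infty\sqrt{\K(y)}\,dy/y<\infty$, then the limit \eqref{eLim} exists in
$\Cp$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statements (a) and (b) replace the sufficient conditions of
\cite[Theorem 1]{T} by necessary and sufficient ones. If $A_2\in L^2$, then
$F\in L^2$ and $A_2F\in L^1$, which recovers the convergence theorem of
\cite{T}. For the Krein system the first assertion of part (2) is due to
Denisov \cite{D1,D2}, and the last assertion is the criterion given in the
Introduction. For real $a$, part (1) says that $p^*$ converges if and only if
$$
\int_0^\infty\!\!\int_0^1\sinh^2\Big(\int_r^{r+t}a\Big)\,dt\,dr<\infty
\quad\text{and}\quad
\lim_{r\to\infty}\max_{0\le t\le1}\Big|\int_r^{r+t}a\Big|=0 .
$$
Part (2) gives simple examples of divergence. If $a(r)=e^{ir^2}$, then
integration by parts shows that $F=-e^{-ir^2}/(1-2ir)+O(r^{-2})$. So
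\eqref{eSz} holds and $r^{-i/2}p^*(r,\lambda)$ has a finite nonzero limit.
\end{remark}

\begin{remark}
Let $w=2\pi\tau'$, let $\tau_s$ be the singular part of $\tau$, and put
$d\mu=\Tr(w-I-\log w)\,dx+2\pi\Tr d\tau_s$. The inequality
$\log\det M\le\Tr(M-I)$ for $M>0$ gives $\K(y)\le\int\pi_y\,d\mu$. So the first
condition of part (3) holds if $\int(1+|x|)^{-1}d\mu<\infty$. By the
Cauchy--Schwarz inequality the second one holds if
$\int(1+|x|)^{-1}\log^{1+\eps}(2+|x|)\,d\mu<\infty$ for some $\eps>0$. If
$A_2\in L^2$, then $\beta(t,s)\le C\int_s^t\|A_2\|$ for $0\le t-s\le1$, and
Theorem~\ref{t1} gives $\K(y)=O(1/y)$.
\end{remark}

Parts (1) and (2) rest on a lemma of Hartman--Wintner type (cf.\ \cite{HW}).

\begin{lemma}\label{lHW}
Let $t_n=t_0+n$, $\gamma>0$, and $\sum\alpha_n^2<\infty$. Suppose that a
$2m\times m$ matrix function $X$ satisfies
$$
X'=\big(\diag(H,0)+B\big)X\ \text{ on }[t_n,t_{n+1}),\qquad
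X(t_{n+1})=S^{(n)}X(t_{n+1}-0),
$$
where $H(r)+H(r)^*\le-2\gamma I$ and
\begin{gather*}
\int_{t_n}^{t_{n+1}}\big(|B_{11}|+|B_{12}|+|B_{21}|\big)\le\alpha_n,\qquad
\int_{t_n}^{t_{n+1}}|B_{22}|\le\alpha_n^2,\\
|S^{(n)}_{11}|\le1+\alpha_n,\qquad|S^{(n)}_{12}|+|S^{(n)}_{21}|\le\alpha_n,
\qquad S^{(n)}_{22}=I .
\end{gather*}
Then $X_1(r)\to0$ and $X_2(r)$ converges as $r\to\infty$. The rate depends only
on $\gamma$, $(\alpha_n)$ and a bound for $|X(t_0)|$.
\end{lemma}

\begin{proof}
Let $x_n=|X_1(t_n)|$ and $z_n=|X_2(t_n)|$. By Gronwall's lemma
$|X|\le C(x_n+z_n)$ on $[t_n,t_{n+1})$. Variation of constants in the first
equation, followed by integration of the second one, gives
\begin{align*}
|X_1(r)|&\le e^{-\gamma(r-t_n)}x_n+C\alpha_n(x_n+z_n),\\
|X_2(r)-X_2(t_n)|&\le C\alpha_nx_n+C\alpha_n^2z_n .
\end{align*}
By the assumptions on $S^{(n)}$ both estimates also hold at $r=t_{n+1}$. So
$x_{n+1}\le e^{-\gamma/2}x_n+C\alpha_nz_n$ for $n\ge k$, if $k$ is large. Put
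$\eta_k^2=\sum_{n\ge k}\alpha_n^2$ and $\bar z_l=\max_{k\le n\le l}z_n$. Young's
inequality gives $(\sum_{n=k}^lx_n^2)^{1/2}\le C(x_k+\eta_k\bar z_l)$, whence
$$
\bar z_{l+1}\le z_k+C\eta_kx_k+C\eta_k^2\bar z_l .
$$
Fixing $k$ with $C\eta_k^2\le1/2$, we see that $z_n$ is bounded. It follows that
$(x_n)\in\ell^2$, that $X_1(r)\to0$, and that $|X_2(r)-X_2(t_n)|\le C\eta_n$ for
$r\ge t_n$. All these bounds depend only on the stated data.
\end{proof}

\begin{proof}[Proof of 1]
The triangle inequality gives
$$
\delta(r+h,r)^2\le\frac2h\int_r^{r+h}\big(\delta(r+h,s)^2+\delta(s,r)^2\big)ds .
$$
Since $\delta\le\beta$, it follows that
\begin{equation}\label{eLag}
\int_0^\infty\delta(r+h,r)^2dr\le4h\,\E(h).
\end{equation}
If (I--V) hold, then $\E(1)<\infty$ by Theorem~\ref{t1}. By \eqref{eLag} and
Fubini's theorem, for almost every $\theta$ the series
$\sum\delta(t_{n+1},t_n)^2$ and $\sum\int_{t_n}^{t_{n+1}}\beta(r,t_n)^2dr$
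converge. Every such $\theta$ is admissible.

Now let $\theta$ be any admissible number, and write $W_n=W_\theta(t_n)$. By
\eqref{eJ}, $|W_n^{-1}|\le1$ and $|W_n|^2\le\prod_k(1+\eps_k^2)<\infty$. For
$r\in[t_n,t_{n+1})$ put $N=N(r,t_n)$ and define $X$ by
\begin{equation}\label{ePX}
P(r,\lambda)=N\binom{X_1}{W_nX_2}.
\end{equation}
The function $N^{-1}P$ solves the system with the matrix
$$
i\lambda N^{-1}\mathcal DN=i\lambda
\begin{pmatrix}N_{11}^*DN_{11}&N_{11}^*DN_{12}\\
-N_{12}^*DN_{11}&-N_{12}^*DN_{12}\end{pmatrix}.
$$
Its upper left block $H$ satisfies $H+H^*\le-2d_-\Im\lambda\,I$, because
$N_{11}^*N_{11}\ge I$. With $\beta=\beta(r,t_n)$, the off-diagonal blocks are
$O(\beta+\beta^2)$ and the lower right block is $O(\beta^2)$. The jump of $X$ at
$t_{n+1}$ is given by
$$
S^{(n)}=\diag(I,W_{n+1}^{-1})\,N(t_{n+1},t_n)\,\diag(I,W_n),
$$
and $S^{(n)}_{22}=I$ by \eqref{eW}. So Lemma~\ref{lHW} applies with
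$\alpha_n=C\eps_n$, uniformly for $\lambda$ in a compact subset of $\Cp$. Thus
$X_1\to0$, and $X_2$ has a limit $\Pi_\theta(\lambda)$.

The sequence $P_2(t_n,\lambda)=W_nX_2(t_n)$ is bounded, which proves (III). Its
inverses are bounded too, so $\Pi_\theta(\lambda)$ is invertible. By
\eqref{ePX},
$$
W_\theta(r)^{-1}P_2=X_2+W_n^{-1}N_{22}^{-1}N_{21}X_1,
$$
and $|N_{22}^{-1}N_{21}|\le1$ by \eqref{eJ}. This proves \eqref{eAs}.

Each of the properties of $P_2$ in (a)--(c) implies (III), and hence
$\E(1)<\infty$. So in proving (a)--(c) we may assume that (I--V) hold. Then (a)
follows from \eqref{eAs}. Also, $P_2$ is bounded exactly when $W_\theta$ is,
that is, when $\beta(r,t_n)$ is bounded for $r\in[t_n,t_{n+1}]$, $n\ge0$. By the
triangle inequality for $\delta$ this means that $\beta_*$ is bounded, which is
(c).

By \eqref{eL} and (IV), $\|P_2\|^2-\|P_1\|^2$ converges and
$\liminf\|P_1\|=0$. So $\|P_2\|$ converges if and only if $P_1\to0$. By
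\eqref{ePX},
$$
N_{11}^{-1}P_1=X_1+N_{11}^{-1}N_{12}W_nX_2 .
$$
Here $|N_{11}^{-1}|\le1$, and the singular values of $N_{11}^{-1}N_{12}$ are
$\sigma/\sqrt{1+\sigma^2}$, where $\sigma$ runs over those of $N_{12}$. Hence
$P_1\to0$ if and only if $\beta(r,t_n)\to0$, which is equivalent to
$\beta_*\to0$. This proves (b). It also shows that if (I--V) hold and $P_1\to0$
at one point, then $P_1\to0$ in $\Cp$.
\end{proof}

\begin{proof}[Proof of 2]
We work at $\lambda=i$, and write $b=\|A_2\|$ and $\varphi=\|F\|$.

Suppose that (I--V) hold. Then $g=P_1P_2^{-1}$ is in $L^2$, $|g|\le1$, and
$$
(g-F)'=(A_1-D)(g-F)-gA_2g .
$$
Hence $|g-F|(r)\le e^{-d_-r}+\int_0^re^{-d_-(r-s)}b|g|^2ds$. By \eqref{eSt} the
numbers $\int_n^{n+1}b|g|^2\le C(\int_n^{n+1}|g|^2)^{1/2}$ are square summable.
So $g-F\in L^2$, and $F\in L^2$.

Conversely, let $F\in L^2$ and $\alpha_n^2=\int_n^{n+1}\varphi^2$. We have
\begin{equation}\label{eFF}
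(F^*F)'=-2F^*DF+A_2F+F^*A_2^* ,
\end{equation}
so $|(\varphi^2)'|\le2d_+\varphi^2+2b\varphi$, and
$\max_{[n,n+1]}\varphi^2\le C\alpha_n$ by \eqref{eSt}. Therefore $F\to0$ and
\begin{equation}\label{eGN}
\int_n^{n+1}(\varphi+b\varphi)\le C\alpha_n,\qquad
\int_n^{n+1}b\varphi^3\le C\alpha_n^2 .
\end{equation}
By \eqref{eFF}, the matrix $\Gamma=V^*(I-F^*F)V$ satisfies
$$
\Gamma'=V^*\big(2F^*DF-F^*A_2^*F^*F-F^*FA_2F\big)V .
$$
Thus $\pm\Gamma'\le C(\varphi^2+b\varphi^3)\Gamma$ for large $r$. The scalar
factor is integrable, so $V$ and $V^{-1}$ are bounded.

We make a substitution of Harris--Lutz type \cite{HL}:
$Q_1=P_1-FP_2$ and $Q_2=P_2-F^*Q_1$. Then $P_1=(I+FF^*)Q_1+FQ_2$, and
\eqref{eS} and \eqref{eFV} give
\begin{align*}
Q_1'&=(A_1-D)Q_1-FA_2P_1,\\
Q_2'&=A_2FQ_2+(A_2FF^*+2F^*D)Q_1+F^*FA_2P_1 .
\end{align*}
So $X_1=Q_1$, $X_2=V^{-1}Q_2$ solve a system as in Lemma~\ref{lHW}, without
jumps. Here $H=A_1-D$, $B_{22}=O(b\varphi^3)$, and the other blocks of $B$ are
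$O(\varphi+b\varphi)$. By \eqref{eGN} the lemma applies. Hence $P_1(r,i)\to0$ and
$V(r)^{-1}P_2(r,i)$ converges. In particular (III) holds, and the limit is
invertible because $P_2^{-1}$ and $V$ are bounded.

By \eqref{eAs}, $P_2(r,i)^{-1}P_2(r,\lambda)$ has an invertible limit in $\Cp$.
Together with the last sentence of the proof of part (1), this extends the
conclusions to all $\lambda$.
\end{proof}

\begin{proof}[Proof of 3]
Suppose that $\int_1^\infty\K(y)^\gamma dy/y<\infty$, where $\gamma=1$ or
$\gamma=1/2$. Then (I) holds. Choose $y_k\in[2^{k-1},2^k]$ with
$\sum_{k\ge1}\K(y_k)^\gamma<\infty$. Since $\E(2^{-k})\le4\E(1/y_k)$,
Theorem~\ref{t1} gives $\sum_{k\ge0}\E(2^{-k})^\gamma<\infty$. In both cases
$\sum_k\E(2^{-k})<\infty$.

We use a bisection argument of the kind familiar from the theory of rough paths
\cite{L}. Divide $[t_n,t_{n+1}]$ into $2^k$ equal parts, and call them dyadic
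intervals of generation $k$. For $\Delta=[s,t]$ write
$\delta(\Delta)=\delta(t,s)$, and similarly for other functions of $(t,s)$. Let
$s_{k,n}$ be the sum of $\delta(\Delta)^2$ over these $2^k$ intervals. By
\eqref{eLag},
\begin{equation}\label{eskn}
\int_0^1\sum_ns_{k,n}\,d\theta
\le2^k\int_0^\infty\delta(r+2^{-k},r)^2dr\le4\E(2^{-k}).
\end{equation}
Hence almost every $\theta$ is admissible and satisfies $\sum_ns_n<\infty$, where
$s_n=\sum_ks_{k,n}$. Fix such a $\theta$. Then $\beta(\Delta)\le C\delta(\Delta)$
for all dyadic intervals.

Put $\nu(t,s)=\log(1+|N_{22}(t,s)-I|)$. From
$$
N_{22}(t,s)=N_{22}(t,r)N_{22}(r,s)+N_{21}(t,r)N_{12}(r,s)
$$
we get
\begin{equation}\label{enu}
\nu(t,s)\le\nu(t,r)+\nu(r,s)+\beta(t,r)\beta(r,s).
\end{equation}
Since $N_{22}(t,s)-I=\int_s^tA_2(r)N_{12}(r,s)\,dr$, we have
$\nu(t,s)=O((t-s)^2)$ on bounded sets. Repeated bisection in \eqref{enu}
therefore gives, for every dyadic $\Delta\subset[t_n,t_{n+1}]$,
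\begin{equation}\label{enu2}
\nu(\Delta)\le\sum_{\text{dyadic }\Delta'\subset\Delta}\beta(\Delta')^2
\le Cs_n .
\end{equation}
So the product $W_\theta(t_n)$ converges absolutely, and
$W_\theta(t_n+2^{-k})$ has the same limit for each $k$. By \eqref{eAs} the limit
$\lim_nP_2(\theta+n,\lambda)$ exists in $\Cp$ for almost every $\theta$, and it
is unchanged when $\theta$ is shifted by $2^{-k}$. A measurable function with
arbitrarily small periods is constant almost everywhere. Applying this for a
countable dense set of $\lambda$ proves the first assertion.

Let $\gamma=1/2$. By \eqref{eskn} we can choose $\theta$ so that also
$\sum_k(\sum_ns_{k,n})^{1/2}<\infty$. Then $\sigma_n=\sum_k\sqrt{s_{k,n}}$ is in
$\ell^2$ by Minkowski's inequality. If $r-t_n\in(0,1)$ is a dyadic rational, then
$[t_n,r]$ is a union of adjacent dyadic intervals $\Delta_j$ of distinct
generations. So $\delta(r,t_n)\le\sum_j\delta(\Delta_j)\le\sigma_n$. Adding the
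intervals one at a time in \eqref{enu}, and using the first inequality in
\eqref{enu2}, we obtain $\nu(r,t_n)\le Cs_n+C\sigma_n^2$. By continuity this
holds for all $r\in[t_n,t_{n+1}]$. Thus $W_\theta(r)$ converges, and
\eqref{eAs} completes the proof.
\end{proof}

\section{Two results on divergence.}\label{sN}

\begin{theorem}\label{t3}
Let $D$ be arbitrary and $A_1=0$. Let $w$ be a positive nonincreasing function
on $[0,\infty)$ which is not in $L^2$, and let $\mathcal S$ be a nonempty compact
connected set of unitary $m\times m$ matrices. Then there is a $C^\infty$
coefficient with $\|A_2(r)\|\le w(r)$ such that \textup{(I--V)} hold,
$P_1(r,\lambda)\to0$, and the set of limit points of $P_2(r,\cdot)$ as
$r\to\infty$ is
$$
\{U\,\Pi(\cdot):U\in\mathcal S\}
$$
for an invertible analytic function $\Pi$ in $\Cp$.
\end{theorem}

\begin{remark}
Theorem 3 of \cite{T} has $m=1$, the whole circle as $\mathcal S$, and
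$a\in\bigcap_{p>2}L^p$. Neither $w\notin L^2$ nor the assumption on $\mathcal S$
can be weakened. If $w\in L^2$, the limit \eqref{eLim} exists. Next, suppose that
(I--V) hold and $P_1\to0$, and let $\Pi$ be a limit point of $P_2$. By
\eqref{eL}, the limit points of the bounded curve $P_2(r,i)\Pi(i)^{-1}$ are
unitary. They form a compact connected set $\mathcal S$, and by \eqref{eAs} the
limit set of $P_2(r,\cdot)$ is $\mathcal S\,\Pi$.
\end{remark}

The construction uses the following lemma. Fix a real $\chi\in C_0^\infty(0,1)$
with $\int\chi^2=1$.

\begin{lemma}\label{lP}
Let $\mu_n>0$ be nonincreasing, let $\omega_n$ be real with $|\omega_n|\ge1$ and
$\sum\mu_n^2\omega_n^{-2}<\infty$, and let $E_n$ be orthogonal projections of
rank at most one. Put $A_1=0$, $U(0)=I$, and on $[n,n+1]$ let
$$
A_2(r)=\mu_n\chi(r-n)e^{i\omega_nr}E_n,\qquad
U'(r)=i\mu_n^2\omega_n^{-1}\chi(r-n)^2E_nU(r).
$$
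Then \textup{(I--V)} hold, $P_1\to0$, and $U(r)^{-1}P_2(r,\lambda)$ has an
invertible limit in $\Cp$.
\end{lemma}

\begin{proof}
Let $F_0=i\omega_n^{-1}A_2^*$ on $[n,n+1]$. There
$$
(F-F_0)'=-D(F-F_0)
-i\mu_n\omega_n^{-1}e^{-i\omega_nr}\big(\chi(r-n)D+\chi'(r-n)I\big)E_n .
$$
We solve this equation and integrate by parts on each unit interval to get
$$
\|F-F_0\|\le C\sum_{k\le n}e^{-d_-(n-k)}\mu_k\omega_k^{-2}
\qquad\text{on }[n,n+1].
$$
Hence $F\in L^2$. Since $\mu_n\le\mu_k$ for $k\le n$, also $A_2(F-F_0)\in L^1$.
The matrix $U$ is unitary and $U'=A_2F_0U$. So $U^{-1}V$ solves a linear equation
with an integrable coefficient, and has an invertible limit. Now apply part (2)
of Theorem~\ref{t2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mu_n=w(n+1)/\max|\chi|$ and $\Omega_n=1+\sum_{k\le n}\mu_k^2$. Then
$\Omega_n\to\infty$, and by the Abel--Dini theorem
$$
\sum\mu_n^2\Omega_n^{-1}=\infty,\qquad\sum\mu_n^2\Omega_n^{-2}<\infty .
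$$
So Lemma~\ref{lP} applies to every choice of $E_n$ and of
$|\omega_n|\ge\Omega_n$. On $[n,n+1]$ the matrix $U(r)$ runs along the arc
$e^{i\xi E_n}U(n)$, where $\xi$ goes from $0$ to $\mu_n^2/\omega_n$. The last
number can be given any nonzero value of modulus at most $\mu_n^2/\Omega_n$.
Since the first series diverges, starting at any integer $n$ we can make $U$
traverse any prescribed finite arc $e^{i\xi E}U(n)$, with $E$ a projection of
rank one, in finitely many unit intervals.

A compact connected set contains, for every $\eps>0$, a finite chain with steps
less than $\eps$ which starts at a given point and passes through an $\eps$-net.
Joining such chains, we get a sequence $U_1,U_2,\dots$ in $\mathcal S$ with
$|U_{j+1}-U_j|\to0$ whose limit set is $\mathcal S$. Put $U_0=I$. By the spectral
theorem $U_{j+1}U_j^{-1}$ is a product of $m$ factors $e^{i\xi E}$, with
$|\xi|\le\pi$ and mutually orthogonal projections $E$ of rank one. Traversing
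these arcs in turn, we lead $U(r)$ from $U_j$ to $U_{j+1}$ while keeping
$|U(r)-U_j|\le|U_{j+1}-U_j|$. After each such passage we insert one interval with
$E_n=0$. The limit set of $U(r)$ is then $\mathcal S$, and Lemma~\ref{lP}
completes the proof.
\end{proof}

\begin{theorem}\label{t4}
Let $\kappa$ be a positive nonincreasing function on $[1,\infty)$ such that
$\sqrt y\,\kappa(y)$ is nondecreasing. The following statements hold for Krein
systems with $C^\infty$ coefficients.
\begin{enumerate}
\item If $\int_1^\infty\kappa(y)\,dy/y=\infty$, there is a coefficient with
$\K\le\kappa$ on $[1,\infty)$ such that the sequence $p^*(\theta+n,\lambda)$
diverges for every $\theta$ and every $\lambda\in\Cp$.
\item If $\int_1^\infty\sqrt{\kappa(y)}\,dy/y=\infty$, there is a real
coefficient with $\K\le\kappa$ on $[1,\infty)$ such that $|p^*(r,\lambda)|$ has
no limit for any $\lambda\in\Cp$.
\item There is a coefficient with $\sup_r\int_r^{r+1}|a|^q<\infty$ for every
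$1\le q<2$ such that \textup{(I--V)} hold, $F\in L^2$, and $V(r)$ has a nonzero
limit, but $p^*(r,\lambda)$ diverges for every $\lambda\in\Cp$.
\end{enumerate}
\end{theorem}

\begin{remark}
For example, $\K(y)=O(\log^{-c}y)$ as $y\to\infty$ forces the limit \eqref{eLim}
to exist if and only if $c>2$. It forces convergence along almost every
progression $\theta+n$ if and only if $c>1$. Statement (3) shows that the
exponent in \eqref{eSt} cannot be lowered.
\end{remark}

In the first two proofs $0<\eta\le1$ is a parameter on which the constants do not
depend. The assumptions on $\kappa$ give
\begin{equation}\label{ekap}
\kappa(2^k)\le\kappa(y)\max\{1,(y2^{-k})^{1/2}\},\qquad y\ge1,\ k\ge0 .
\end{equation}

\begin{proof}[Proof of 1]
In Lemma~\ref{lP} take $\mu_n=\eta$, $E_n=1$, and the nondecreasing sequence
$\omega_n$ in which each value $2^k$, $k\ge0$, occurs
$\lfloor2^k\kappa(2^k)\rfloor$ times. Then $\sum\omega_n^{-2}<\infty$ and
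$\sum\omega_n^{-1}=\infty$. So $\arg U(\theta+n)$ tends to infinity with
increments tending to zero, and $p^*(\theta+n,\lambda)$ diverges.

Let $n\le s\le n+1$ and $s\le t\le s+1$. We have
$N_{21}(t,s)=\int_s^tA_2(r)N_{11}(r,s)\,dr$, where $N_{11}$ and
$\partial_rN_{11}$ are bounded. A direct estimate and integration by parts give
$\beta(t,s)\le C\eta\min\{t-s,\omega_n^{-1}\}$. Hence by \eqref{ekap}
$$
\E(1/y)\le C\eta^2\sum_k\kappa(2^k)\min\{2^k/y,\,y/2^k\}\le C\eta^2\kappa(y).
$$
For small $\eta$, Theorem~\ref{t1} gives $\K\le\kappa$.
\end{proof}

\begin{proof}[Proof of 2]
As in \cite[Theorem 2]{T} we use narrow bumps of mean zero, but here many scales
are superposed at each point. The numbers
$c_k=\sqrt{\kappa(2^k)/\kappa(1)}\le1$ have a divergent sum. Split the positive
integers into consecutive finite blocks $\Delta_1,\Delta_2,\dots$ with
$1\le\sum_{k\in\Delta_j}c_k\le2$. Take $\psi\in C_0^\infty(-1,1)$ with
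$0\le\psi\le\psi(0)=1$, and let $A_2=g'$, where
$$
g(r)=\eta\sum_{j\ge1}\sum_{k\in\Delta_j}c_k\,\psi(2^k(r-j)).
$$
Then $0\le g\le2$, so $\beta(t,s)=|\sinh(g(t)-g(s))|\le C|g(t)-g(s)|$. For
$0<h<1/y$, Minkowski's inequality and \eqref{ekap} give
$$
\|g(\cdot+h)-g\|_{L^2}\le C\eta\sum_kc_k2^{-k/2}\min\{1,2^k/y\}
\le C\eta\sqrt{\kappa(y)/y}.
$$
Thus $\E(1/y)\le C\eta^2\kappa(y)$, and $\K\le\kappa$ for small $\eta$. On the
other hand, $\beta(j+\frac12,j)\ge\sinh\eta$ for all $j\ge1$. By
Theorem~\ref{t2}(1b), $|p^*|$ has no finite limit, and by (V) it does not tend to
infinity.
\end{proof}

\begin{proof}[Proof of 3]
Let $R\in C_0^\infty(0,1)$ be real and not identically zero. The functions $R^2$
and $R^4$ are linearly independent, so there is a smooth real $\psi$ with
$\int R^2\psi'=0$ and $\int R^4\psi'=1$. Put $B=Re^{i\psi}$ and
$v=B'\overline B=RR'+iR^2\psi'$, so that $\int v=0$. Let $A_2=g'$, where
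$$
g(r)=\sum_{n\ge3}\mu_nB\Big(\frac{r-n}{h_n}\Big),\qquad
\mu_n=n^{-1/4},\quad h_n=\frac1{\sqrt n\,\log^2n}.
$$
Then $\int_n^{n+1}|A_2|^q=C_qn^{(q-2)/4}\log^{2q-2}n$, which is bounded if $q<2$.
Also $g\in L^2$, because $\sum\mu_n^2h_n<\infty$.

We have $F=\bar g-H$, where $H(r)=\int_0^re^{s-r}\bar g(s)\,ds$ is bounded and
$H'=F$. So $F\in L^2$ and
$$
\log V(r)=\int_0^rg'\bar g-g(r)H(r)+\int_0^rgF .
$$
The first two terms tend to zero, since $\int v=0$ and $\mu_n\to0$. The last
integral converges absolutely. Hence $V$ has a nonzero limit.

Since $\int B'=0$, the Picard series gives $\beta(r,n)=O(\mu_n)$ on $[n,n+h_n]$
and $\beta(r,n)=O(\mu_n^3)$ on $[n+h_n,n+1]$. So $\theta=0$ is admissible, and
(I--V) hold. The same series gives
$$
N_{22}(n+1,n)=1+\mu_n^2\int_0^1v+\mu_n^4I_4+O(\mu_n^6),
$$
where, after integration in the two outer variables,
$$
I_4=\int\limits_{x_1>x_2>x_3>x_4}\!\!\!
B'(x_1)\overline{B'(x_2)}B'(x_3)\overline{B'(x_4)}\,dx
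=-\int_0^1\overline{v(x)}\int_0^xv(t)\,dt\,dx .
$$
Integration by parts shows that $\Im I_4=\int R^4\psi'=1$. Therefore
$\arg N_{22}(n+1,n)=n^{-1}+O(n^{-3/2})$, and $W_0(n)$ diverges. By
Theorem~\ref{t2}(1a), so does $p^*(r,\lambda)$.
\end{proof}

\end{document}
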